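\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize, nameinlink, noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Opt}{\mathsf{C}}
\newcommand{\Alg}{\mathcal{H}}

\title{A Short Proof of the Golden Ratio Bound\\
in the One-Fast-Many-Slow Machines Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the One-Fast-Many-Slow decision problem of Sheffield and Westover~\cite{SW}, tasks arrive over time and each must be run either on a single fast machine or on one of infinitely many slow machines. The objective is to finish all tasks as early as possible. An Eventually-committing scheduler may postpone a task, but may not move it once it has started. Kuszmaul and Westover~\cite{KW} showed that no deterministic scheduler of this kind has competitive ratio below $\varphi=\frac{1+\sqrt5}{2}$, and Jeang and Podolskii~\cite{JP} constructed one that attains $\varphi$.

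We give a short, self-contained proof of the theorem of Jeang and Podolskii, for the same scheduler and with the same ratio. The proof examines only the final block of work on the fast machine. A single parameter measures how long this block was delayed, whether by another task or by deliberate idling, and this parameter cancels from the final estimate.
\end{abstract}

\section{Introduction}

An online scheduler has to allocate its machines without knowing which tasks are still to come. It is judged by its \emph{competitive ratio}, the worst-case ratio between its completion time and that of the best schedule in hindsight. The One-Fast-Many-Slow Decision Problem (OFMS) isolates one such allocation question: which tasks deserve the only fast machine, when slow machines are plentiful? Sheffield and Westover~\cite{SW} introduced it as the many-processor limit of the Serial Parallel Decision Problem of Kuszmaul and Westover~\cite{KW}.

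We consider deterministic \emph{Eventually-committing} schedulers, whose choice of machine for a task becomes final when the task starts. The following is known about them.

\begin{itemize}
\item \textbf{Lower bound:} No such scheduler has ratio below $\varphi\approx1.618$. This is due to Kuszmaul and Westover~\cite{KW}, who conjectured that it is tight.
\item \textbf{Without procrastination:} Among schedulers that never leave the fast machine idle while a task waits, the best ratio is approximately $1.678$~\cite{SW}.
\item \textbf{With procrastination:} Jeang and Podolskii~\cite{JP} added a waiting rule to the scheduler of~\cite{SW} and proved that the resulting scheduler $\Alg$ is $\varphi$-competitive, which settles the conjecture.
\end{itemize}

The analysis in~\cite{JP} is the only proof of the last result that we are aware of. It uses nine lemmas and a further case analysis, and much of it goes into controlling the idle time created by the waiting rule.

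\paragraph*{Results.}
We give a simpler proof that $\Alg$ is $\varphi$-competitive, which is the main theorem (Theorem~1) of~\cite{JP}. The scheduler is unchanged, the input is unrestricted, and no earlier result is invoked. The proof consists of two immediate observations, one lemma and three short cases. The lower bound that~\cite{JP} states for Never-committing schedulers is a separate result, which we neither use nor revisit.

\paragraph*{Techniques.}
Scale time so that the optimal completion time is $1$. The analyses in~\cite{SW,JP} start from the moment when the optimum of the tasks seen so far reaches a fixed threshold, and follow the schedule forward from there. In~\cite{JP} this requires tracking how the waiting tasks evolve and when each of them becomes eligible to run.

We work backward from the end of the schedule instead. We take the final uninterrupted block of tasks on the fast machine that are not small, and let $\delta$ be the time between the first arrival of one of its tasks and the start of the block. The cause of this delay is either a small task that occupied the machine or a task that was not yet eligible. In the main case of the proof, both causes have the same effect: the work that joins the block after it starts is at most $1-\varphi\delta$. The block therefore ends by time
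\[
\delta+\frac{1+\delta}{\varphi}+(1-\varphi\delta)=\varphi,
\]
where the middle term comes from the optimum known when the block starts. We never need to compare the assignments made by offline optima at different times, or to examine any earlier idle period.

Several ingredients come from the earlier analyses. The three size classes correspond to the ``small fake'', ``big fake'' and ``actual'' tasks of~\cite{SW}, and \cref{lem:load,lem:wait} are used in some form throughout~\cite{SW,JP}. Both papers split the work into early and late arrivals, and bound the early part through a task that has not been sent to a slow machine. Our Case~2 is close to their case of a large stuck task. The use of eligibility to pay for a small blocking task is from~\cite{JP}. What we add is the choice of the block and the common treatment of blocking and idling.

\paragraph*{Other related works.}
Studying a critical block together with the lower-priority job that precedes it is a classical method for one-machine scheduling with release and delivery times; see Potts~\cite{Potts} and Hall and Shmoys~\cite{HS}. We borrow that viewpoint. For the online version of that problem, Hoogeveen and Vestjens~\cite{HV} obtained the optimal ratio, which is again $\varphi$, by postponing long jobs.

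\paragraph*{Outline.}
\Cref{sec:prelims} defines the problem and fixes notation. \Cref{sec:eventual} recalls the scheduler, records the two observations, and proves the theorem.

\section{Preliminaries}
\label{sec:prelims}

\subsection{The Problem}

An instance of OFMS, called a Task Arrival Process (TAP), is a finite nonempty collection of tasks $\tau_i=(f_i,s_i,t_i)$ with $s_i\ge f_i>0$ and $t_i\ge0$. Task $\tau_i$ arrives at time $t_i$. It takes time $f_i$ on the unique fast machine and time $s_i$ on any of infinitely many slow machines. A machine runs at most one task at a time, and no task starts before it arrives. The \emph{completion time} of a schedule is the time at which its last task finishes.

An online scheduler learns of $\tau_i$ at time $t_i$. An \textbf{Eventually-committing} scheduler may start a task at any time from its arrival on, and then runs it to completion on the chosen machine. It is \emph{$c$-competitive} if on every TAP its completion time is at most $c$ times the offline optimum.

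\subsection{Notation}

Let $\Opt^t$ be the optimal offline completion time of the tasks that arrive by time $t$, and let $\Opt^\infty$ be that of the whole TAP. An online scheduler can compute $\Opt^t$ at time $t$. The value $\Opt^t$ is nondecreasing in $t$, and $f_i\le\Opt^t$ whenever $t_i\le t$.

We write $d_i=s_i+t_i$ for the earliest time at which $\tau_i$ could finish on a slow machine, and call $\tau_i$ \emph{larger} than $\tau_j$ if $d_i>d_j$. For a set $Y$ of tasks, $\Sigma_Y=\sum_{\tau_i\in Y}f_i$ is its load on the fast machine. The sets $Y_{\le t}$ and $Y_{>t}$ consist of the members of $Y$ with $t_i\le t$ and with $t_i>t$, respectively. Finally, $\varphi=\frac{1+\sqrt5}{2}$, so that $1+1/\varphi=\varphi$.

\section{Eventually-committing scheduler}
\label{sec:eventual}

\subsection{The Scheduler of Jeang and Podolskii}

A task is on \emph{standby} from its arrival until it is started. Task $\tau_i$ is \emph{eligible} at time $t$ if $t\ge f_i/\varphi$.

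\paragraph{Algorithm $\Alg$~\cite{JP}:} At each time $t$, after placing any new arrivals on standby, perform the following in order.
\begin{enumerate}
\item \emph{Slow-check.} Start every standby task $\tau_i$ with $s_i+t\le\varphi\Opt^t$ on an unused slow machine.
\item \emph{Fast-check.} If the fast machine is free and some task that is largest among all standby tasks is eligible, start one such task on the fast machine. Ties are broken arbitrarily.
\end{enumerate}

Every task is eventually eligible, so every task is eventually started. A task sent to a slow machine finishes by time $\varphi\Opt^\infty$, by the slow-check. It thus remains to bound the time $\Alg_f$ at which the fast machine finishes its last task, and we may assume that this machine is used.

\subsection{Initial Observations and Properties}

Fix a TAP. Both checks are invariant under a change of time unit, so we assume from now on that $\Opt^\infty=1$. Then all tasks arrive before time $1$, and $\Opt^1=1$. We call $\tau_i$
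\[
\emph{small}\text{ if } d_i\le 1/\varphi,\qquad
\emph{medium}\text{ if } 1/\varphi<d_i\le1,\qquad
\emph{large}\text{ if } d_i>1.
\]
The first observation is all we need about optimal schedules.

\begin{lemma}\label{lem:load}
If $Y$ is a nonempty set of tasks that arrive in $[r,t]$ and satisfy $d_i>\Opt^t$, then $r+\Sigma_Y\le\Opt^t$. In particular, for $0\le r\le1$, any set of large tasks that arrive at time $r$ or later has load at most $1-r$.
\end{lemma}

\begin{proof}
A schedule that finishes by $\Opt^t$ cannot put a task of $Y$ on a slow machine. It therefore runs all of $Y$ on the fast machine, starting no earlier than $r$. The second statement is the case $t=1$, and is trivial for the empty set.
\end{proof}

The second observation restates the slow-check.

\begin{lemma}\label{lem:wait}
If $\Alg$ starts $\tau_i$ on the fast machine at time $x$, then $\varphi\Opt^t<s_i+t$ for all $t\in[t_i,x]$. In particular, $f_i\le\Opt^{t_i}<d_i/\varphi$.
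\end{lemma}

\begin{proof}
The task fails the slow-check at each such time $t$. For the second statement take $t=t_i$.
\end{proof}

\subsection{Analysis}

We now turn to the main result.

\begin{theorem}[Jeang and Podolskii~\cite{JP}]\label{thm:main}
The Eventually-committing scheduler $\Alg$ is $\varphi$-competitive.
\end{theorem}

We have to show that $\Alg_f\le\varphi$. A small task $\tau_i$ on the fast machine starts before time $1$, since otherwise \cref{lem:wait} with $t=1$ would give $\varphi<s_i+1\le1/\varphi+1$. By the same lemma $f_i<1/\varphi^2$, so it finishes before time $\varphi$. We may therefore assume that the last task on the fast machine is not small. Define the \emph{final block} as follows.

\begin{itemize}
\item $b$ is the earliest time such that from $b$ to $\Alg_f$ the fast machine works without pause on medium and large tasks only.
\item $X$ is the nonempty set of tasks that it runs in this period.
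\item $a$ is the earliest arrival time in $X$, and $\delta=b-a$ is the \emph{delay} of the block.
\end{itemize}

Note that $0\le\delta\le b$. Since $\Alg_f=b+\Sigma_X$, for every time $t$ we have
\begin{equation}\label{eq:split}
\Alg_f=\delta+\bigl(a+\Sigma_{X_{\le t}}\bigr)+\Sigma_{X_{>t}}.
\end{equation}
Moreover, every task of $X$ arrives no earlier than $b-\delta$ and starts no earlier than $b$, so \cref{lem:wait} gives
\begin{equation}\label{eq:wait}
\varphi\Opt^b<s_i+b\le d_i+\delta\qquad\text{for all }\tau_i\in X_{\le b}.
\end{equation}
The next lemma describes the two possible causes of the delay.

\begin{lemma}\label{lem:delay}
At least one of the following holds.
\begin{enumerate}
\item[(i)] $\delta\le1/\varphi^2$ and $b\ge\varphi\delta$.
\item[(ii)] Some task $\tau_w$ arrives before $b$, has $f_w\ge\varphi\delta$, and is at least as large as every task of $X$ that arrives before $b$.
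\end{enumerate}
In either case $\delta\le1/\varphi$.
\end{lemma}

\begin{proof}
If $\delta=0$ then (i) holds, so let $\delta>0$.

Suppose that a task $\tau_u$ finishes on the fast machine at time $b$. By the choice of $b$ it is small. It was a largest standby task when it started, at time $b-f_u$, so no task of $X$ had arrived by then. Hence $\delta\le f_u$, and $f_u<1/\varphi^2$ by \cref{lem:wait}. It was also eligible, so $b\ge f_u/\varphi+f_u=\varphi f_u\ge\varphi\delta$. This is (i).

Otherwise the fast machine is idle on some interval $(b-\varepsilon,b)$, which we take so short that no task arrives or starts in it. During this interval the standby set contains every task of $X$ that arrives before $b$, and there is such a task because $\delta>0$. Let $\tau_w$ be a largest standby task. Since the machine stays idle, $\tau_w$ is ineligible throughout the interval. Hence $f_w\ge\varphi b\ge\varphi\delta$, which is (ii).

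The last statement follows from $f_w\le\Opt^\infty=1$.
\end{proof}

It remains to choose the time $t$ in \eqref{eq:split}.

\begin{theorem*}[Restatement of \cref{thm:main}]
The Eventually-committing scheduler $\Alg$ is $\varphi$-competitive.
\end{theorem*}

\begin{proof}
If $X$ contains a medium task, let $\tau_m$ be one with the latest arrival time. All tasks in $X_{>t_m}$ are then large.

\paragraph{Case 1 ($X$ has no medium task):}
All of $X$ is large, so $a+\Sigma_X\le1$ by \cref{lem:load}. Thus $\Alg_f\le\delta+1\le\varphi$.

\paragraph{Case 2 ($\tau_m$ exists, and no task of $X$ has $t_m<t_i<b$):}
We split at $t=t_m$. By \cref{lem:wait}, $\Opt^{t_m}<d_m/\varphi\le1/\varphi$. Every task of $X$ has $d_i>1/\varphi$, so \cref{lem:load} gives $a+\Sigma_{X_{\le t_m}}<1/\varphi$. The tasks in $X_{>t_m}$ are large and arrive no earlier than $b\ge\delta$, so their load is at most $1-\delta$. By \eqref{eq:split},
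\[
\Alg_f<\delta+\frac1\varphi+(1-\delta)=\varphi.
\]

\paragraph{Case 3 ($\tau_m$ exists, and some $\tau_v\in X$ has $t_m<t_v<b$):}
We split at $t=b$. Note that $\tau_v$ and all tasks in $X_{>b}$ are large.

First, every $\tau_i\in X_{\le b}$ has $d_i>\Opt^b$. Suppose instead that $d_i\le\Opt^b$, so that $\Opt^b>1/\varphi$. Then both alternatives of \cref{lem:delay} give $\delta\le\Opt^b/\varphi$: the first because $\delta\le1/\varphi^2$, and the second because $\varphi\delta\le f_w\le\Opt^b$. Hence $d_i+\delta\le\varphi\Opt^b$, contradicting \eqref{eq:wait}. Applying \cref{lem:load} to $X_{\le b}$, and then \eqref{eq:wait} to $\tau_m$, we obtain
\[
a+\Sigma_{X_{\le b}}\le\Opt^b<\frac{d_m+\delta}{\varphi}\le\frac{1+\delta}{\varphi}.
\]

Second, $\Sigma_{X_{>b}}\le1-\varphi\delta$. Under (i) this follows from \cref{lem:load} with $r=\varphi\delta\le1$, because these tasks arrive after $b\ge\varphi\delta$. Under (ii), the task $\tau_w$ is at least as large as $\tau_v$, so it is large, and it does not belong to $X_{>b}$. Then \cref{lem:load} with $r=0$ gives $\Sigma_{X_{>b}}\le1-f_w\le1-\varphi\delta$.

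Substituting the two bounds into \eqref{eq:split} yields
\[
\Alg_f<\delta+\frac{1+\delta}{\varphi}+(1-\varphi\delta)=\varphi.\qedhere
\]
\end{proof}

\end{document}
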